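# A short proof of the Rosso–Savage categorification theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosso and Savage attached a diagrammatic monoidal category $\mathcal H_B$ and a Heisenberg algebra $\mathfrak h_B$ to each $\mathbb N$-graded Frobenius superalgebra $B$. Their main theorem states that $K_0(\mathcal H_B)\cong\mathfrak h_B$ when $B$ is not concentrated in degree zero. We give a short, self-contained proof. A normal-ordering lemma replaces the calculus of curls and bubbles and the basis theorem. The two algebras are then compared through their actions on the split Grothendieck group of all modules over the wreath product algebras of $B$. The proof works in every characteristic other than $2$.

## 1. Introduction

Put $A_n=B^{\otimes n}\rtimes S_n$. The category $\mathcal H_B$, generated by objects $P$ and $Q$, and the $\Bbbk$-algebra $\mathfrak h_B$ are recalled in Section 2.

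**Theorem 1.** *Let $\mathbb F$ be an algebraically closed field of characteristic different from $2$. Let $B$ be an $\mathbb N$-graded Frobenius superalgebra over $\mathbb F$ that is not concentrated in degree zero. There is an isomorphism of $\Bbbk$-algebras*
$$\mathfrak h_B\xrightarrow{\ \sim\ }K_0(\mathcal H_B),\qquad [A_ne]\#[A_mf]\longmapsto[(P^n,e)\otimes(Q^m,f)],$$
*where $e\in A_n$ and $f\in A_m$ are arbitrary idempotents.*

In characteristic zero this is the main theorem of Rosso and Savage [RS, Theorem 10.5]. As there, the trace may be odd, the Nakayama automorphism is arbitrary, and simple modules of type Q are allowed. The degree-zero part $B_0$ need not be semisimple.

### Previous proofs

Khovanov [Kh] introduced the category for $B=\mathbb F$. Cautis and Licata [CL] treated algebras attached to finite subgroups of $\mathrm{SL}_2$.

The proof in [RS] classifies the projective $A_n$-modules and presents $\mathfrak h_B$ using Schur functions and Schur $Q$-functions. It lifts the relations to explicit diagrammatic isomorphisms, and it controls morphism spaces by a calculus of curls and bubbles. Savage [Sa, Theorem 1.5] extended the result to other central charges, for even traces.

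A more concise argument is due to Brundan, Savage and Webster [BSW2, Theorem 10.5], building on their proof of Khovanov's conjecture [BSW1]. It allows any central charge and the trivial grading. However, it assumes that $B$ is symmetric with even trace and that $B_0$ is purely even and semisimple. It rests on a basis theorem for all morphism spaces, which is proved using a categorical comultiplication and generalized cyclotomic quotients.

### What is new

The proof below uses none of this machinery. It has two ingredients.

1. **A generation lemma (Lemma 3).** Every morphism between words of the form $P^nQ^m$ is built from wreath algebra elements and from cups and caps placed between the $P$'s and the $Q$'s. The proof is one induction with eight local checks. No diagram is ever put into a normal form. With the grading, this gives a spanning set of $K_0(\mathcal H_B)$.

2. **A larger Fock space.** Both algebras act on the split Grothendieck group of *all* finite-dimensional $A_n$-modules. Applying the spanning set to simple modules shows that both actions are faithful and have the same image. The commutation relations then come from the ordinary Mackey formula, without diagrams.

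The second ingredient also handles degenerate Cartan pairings, for which the Fock space used in [RS] is not faithful (Remark 8). The extension to odd characteristic appears to be new. We do not reprove the basis theorem or treat other central charges.

Several ideas are borrowed. The splitting of $QP$ and the induction on words come from [Kh], and the use of positivity of the grading comes from [CL]. The overlap check is modelled on the diamond lemma [Be]. The action in Section 4 is that of [Kh, RS], and we verify it here. The minimal-degree argument in Lemma 7 follows [SY, Theorem 2.11]. Avoiding explicit commutation isomorphisms is also a feature of [BSW1].

The only results we quote are Wedderburn theory for superalgebras, lifting of idempotents, and the Krull–Schmidt theorem for idempotent-complete additive $\mathbb F$-linear categories with finite-dimensional morphism spaces.

## 2. Definitions

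Vector spaces are graded by $\mathbb Z\times\mathbb Z_2$, the parity of $v$ is $\bar v$, and tensor products follow the Koszul sign rule. Modules are finite-dimensional. Idempotents have degree $(0,0)$. The spaces $\operatorname{HOM}$ and $\operatorname{END}$ contain morphisms of all degrees. Split Grothendieck groups are modules over $\mathbb Z_{q,\pi}=\mathbb Z[q^{\pm1},\pi]/(\pi^2-1)$, where $q$ is the degree shift and $\pi$ is the parity shift $\Pi$.

### 2.1. Superalgebras

Let $R$ be a finite-dimensional $\mathbb N$-graded superalgebra. Its radical $J$ is homogeneous and nilpotent. The quotient $R/J$ is a product of simple superalgebras $M_{r|s}(\mathbb F)$, of *type M*, and $M_r(\mathbb F)\otimes\mathrm{Cl}$, of *type Q* [Kl, Chapter 12]. Here $\mathrm{Cl}$ is the Clifford algebra on one odd generator.

Call idempotents $e,e'$ *linked* if $e=uv$ and $e'=vu$ for some homogeneous $u,v$. Linked idempotents have isomorphic images, up to a shift by the degree of $u$. Lifting idempotents gives the following standard facts.

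**(F1)** Two primitive idempotents are linked exactly when they belong to the same simple factor of $R/J$. Let $e$ be primitive and put $L=Re/Je$. Then $eL=eRe/eJe$ is $\mathbb F$ in type M and $\mathrm{Cl}$ in type Q. We have $e'L=0$ for every primitive $e'$ not linked to $e$. Also, $Re\cong\Pi Re$ exactly in type Q.

**(F2)** Let $e\in R$ and $e'\in R'$ be primitive. Then $e\otimes e'\in R\otimes R'$ is primitive unless both have type Q. In that case it is a sum of two orthogonal primitive idempotents linked by elements of degree $(0,1)$, because $\mathrm{Cl}\otimes\mathrm{Cl}\cong M_{1|1}(\mathbb F)$.

Let the trace $\operatorname{tr}\colon B\to\mathbb F$ have degree $(-\delta,\sigma)$. Then $\delta>0$, since otherwise the nonzero ideal $B_{>0}$ would lie in its kernel. Fix homogeneous bases $\mathcal B$ and $\{b^\vee:b\in\mathcal B\}$ with $\operatorname{tr}(bc^\vee)=\delta_{b,c}$. The Nakayama automorphism $\psi$ is defined by $\operatorname{tr}(bc)=(-1)^{\bar b\bar c}\operatorname{tr}(c\psi(b))$.

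If $B$ has a simple module of type Q, put $\Bbbk=\mathbb Z[\frac12,q^{\pm1}]$, with $\pi=1$. Otherwise put $\Bbbk=\mathbb Z_{q,\pi}$. From now on, all split Grothendieck groups are tensored with $\Bbbk$ over $\mathbb Z_{q,\pi}$.

**Lemma 2.** *If some $A_n$ has a primitive idempotent of type Q, then $1+\pi$ is invertible in $\Bbbk$.*

*Proof.* Suppose $B$ has no simple module of type Q. Then the parity automorphism of $B/J$ is conjugation by an even unit $z$. The parity automorphism of $(B/J)^{\otimes n}\rtimes S_n$ is therefore conjugation by $z^{\otimes n}$. This algebra is a quotient of $A_n$ by a nilpotent ideal, so parity is inner on every simple factor of $A_n/\operatorname{rad}A_n$. This excludes type Q, where a nonzero odd element commutes with every element.

Hence the hypothesis forces $B$ to have a simple module of type Q, and then $1+\pi=2$ is invertible. ∎

For each $n\ge0$, choose one primitive idempotent from each linkage class in $A_n$. Denote the resulting family by $(e_\lambda)_{\lambda\in\Lambda}$. Write $|\lambda|=n$ if $e_\lambda\in A_n$. Put $M_\lambda=A_{|\lambda|}e_\lambda$, and let $L_\lambda$ be its simple head.

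### 2.2. The Heisenberg algebra

For an $A_k$-module $V$ and an $A_l$-module $W$, put
$$V\star W=\operatorname{Ind}_{A_k\otimes A_l}^{A_{k+l}}(V\boxtimes W).$$
Let $H^+=\bigoplus_nK_0(A_n)$, where $K_0(A_n)$ is the split Grothendieck group of projective modules. Let $H^-$ be the same group with $q$ acting by the inverse shift. Both are spanned over $\Bbbk$ by the $[M_\lambda]$.

The product on $H^\pm$ is induced by $\star$. The coproduct $x\mapsto\sum x_{(1)}\otimes x_{(2)}$ is induced by restriction to the subalgebras $A_i\otimes A_j$. Here $\boxtimes$ identifies $K_0(A_i)\otimes_\Bbbk K_0(A_j)$ with $K_0(A_i\otimes A_j)$, by (F2) and Lemma 2.

Pair $H^-$ with $H^+$ by $\langle[M],[N]\rangle=\operatorname{grdim}\operatorname{HOM}_{A_n}(M,N)$ for modules over the same $A_n$, and by zero otherwise. Following [RS, Definition 5.1], $\mathfrak h_B$ is $H^+\otimes_\Bbbk H^-$ with product
$$(a\#x)(b\#y)=\sum\langle x_{(1)},b_{(2)}\rangle\;ab_{(1)}\#x_{(2)}y.\tag{1}$$

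### 2.3. The Heisenberg category

We write the diagrammatic definition of [RS, Section 6] in symbols. Juxtaposition denotes tensor product, and an object also denotes its identity morphism. Thus $UfV=1_U\otimes f\otimes1_V$.

Let $\mathcal C$ be the $\mathbb F$-linear graded strict monoidal supercategory generated by objects $P={\uparrow}$ and $Q={\downarrow}$ and the following morphisms:

- a token $b^+\colon P\to P$ for each $b\in B$, linear in $b$ and of the same degree as $b$;
- a crossing $s^+\colon PP\to PP$, of degree $(0,0)$;
- a right cup $\eta\colon\mathbf 1\to QP$ and a right cap $\varepsilon\colon PQ\to\mathbf 1$, of degree $(0,0)$;
- a left cup $\eta'\colon\mathbf 1\to PQ$, of degree $(\delta,\sigma)$, and a left cap $\varepsilon'\colon QP\to\mathbf 1$, of degree $(-\delta,\sigma)$.

The other tokens and crossings are obtained by bending strands:
$$\begin{aligned}
b^-&=Q\varepsilon\circ Qb^+Q\circ\eta Q&&\colon Q\to Q,\\
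t&=QP\varepsilon\circ Qs^+Q\circ\eta PQ&&\colon PQ\to QP,\\
s^-&=QQ\varepsilon\circ QtQ\circ\eta QQ&&\colon QQ\to QQ,\\
t'&=(-1)^\sigma\,\varepsilon'PQ\circ Qs^+Q\circ QP\eta'&&\colon QP\to PQ.
\end{aligned}$$
Put $\eta_b=Qb^+\circ\eta$, $\ \varepsilon'_b=\varepsilon'\circ b^-P$, and $\varepsilon''=\varepsilon'\circ Q\varepsilon'P$. The relations are as follows.

**(R1)** Upward tokens and crossings define homomorphisms $A_n^{\mathrm{op}}\to\operatorname{END}(P^n)$, with strands numbered from right to left.

**(R2)** $\varepsilon P\circ P\eta=1_P$, $\quad Q\varepsilon\circ\eta Q=1_Q$, $\quad P\varepsilon'\circ\eta'P=1_P$, $\quad\varepsilon'Q\circ Q\eta'=(-1)^\sigma1_Q$.

**(R3)** $\varepsilon'\circ b^-P=\varepsilon'\circ Q\psi(b)^+$, $\quad\varepsilon''\circ s^-PP=(-1)^\sigma\varepsilon''\circ QQs^+$.

**(R4)** $t'\circ t=1_{PQ}$, $\quad t\circ t'+\sum_{b\in\mathcal B}\eta_{b^\vee}\circ\varepsilon'_b=1_{QP}$, $\quad\varepsilon'_b\circ\eta=\operatorname{tr}(b)$, $\quad\varepsilon'P\circ Qs^+\circ\eta P=0$.

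Relations (R2) and (R3) are the usual algebraic form of the super isotopy invariance in [RS]. The sign in (R3) records that two caps exchange heights. The rules for sliding around the other cups and caps follow by (R2).

Bending (R1) gives homomorphisms $A_m\to\operatorname{END}(Q^m)$, with strands numbered from left to right. We therefore have homomorphisms
$$A_n^{\mathrm{op}}\otimes A_m\longrightarrow\operatorname{END}(P^nQ^m).\tag{2}$$

To obtain $\mathcal H_B$ from $\mathcal C$, adjoin shifts and finite direct sums, keep the morphisms of degree $(0,0)$, and take the idempotent completion.

## 3. Normal ordering

### 3.1. Decomposing words

By (R2) and (R4), $\varepsilon'_b\circ\eta_{c^\vee}=\operatorname{tr}(bc^\vee)=\delta_{b,c}$. Composing the second relation of (R4) with $t'$ on the left and $\eta_{c^\vee}$ on the right gives $t'\circ\eta_{c^\vee}=0$. Similarly $\varepsilon'_c\circ t=0$. Thus, suppressing shifts,
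$$QP\cong PQ\oplus\bigoplus_{b\in\mathcal B}\mathbf 1,\tag{3}$$
with inclusions $t,\eta_{b^\vee}$ and projections $t',\varepsilon'_b$.

An *inversion* of a word is a pair consisting of a $Q$ and a later $P$. A word is *normal* if it has no inversions, that is, if it equals some $P^nQ^m$. Applying (3) to an occurrence of $QP$ produces words with fewer inversions. Repeating this decomposes any word $X$ into shifts of normal words $T_\alpha$. We write
$$i_\alpha\colon T_\alpha\to X,\qquad p_\alpha\colon X\to T_\alpha$$
for the inclusions and projections.

*Up to signs and reindexing, these maps do not depend on the order of the splittings.* To see this, induct on the number of inversions. Two procedures that start at the same occurrence of $QP$ agree by induction. Two different occurrences are disjoint. If the procedures start at different occurrences, induction lets us assume that each treats the other occurrence next. These two splittings commute up to sign by the interchange law, and induction applies to the resulting words.

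The *entries* of a morphism $f\colon X\to Y$ between words are the morphisms $f_{\beta\alpha}=p_\beta\circ f\circ i_\alpha$ between normal words. Thus $f=\sum i_\beta\circ f_{\beta\alpha}\circ p_\alpha$.

### 3.2. The generation lemma

**Lemma 3.** *Every morphism between normal words is a linear combination of composites of elements in the images of* (2) *and morphisms $P^n\varepsilon Q^m$ and $P^n\eta'Q^m$.*

*Proof.* Let $\mathcal N$ be the class of these linear combinations. Call a morphism between arbitrary words *good* if its entries lie in $\mathcal N$. We show that every morphism is good.

Good morphisms are closed under linear combinations and, by matrix multiplication, under composition. For all words $U,X,V$, the inclusions and projections of $X$ give good morphisms $Ui_\alpha V$ and $Up_\alpha V$. Indeed, we may decompose $UXV$ by decomposing $X$ first, so their entries are $0$ or $\pm1$. In particular, $U\eta V$ and $U\varepsilon'V$ are good, because $\eta$ and $\varepsilon'$ are linear combinations of the $\eta_{b^\vee}$ and the $\varepsilon'_b$ respectively.

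It remains to treat the *elementary* morphisms
$$f=UgV,\qquad g\in\{b^+,\ b^-,\ s^+,\ s^-,\ \varepsilon,\ \eta'\}.$$
Let $W$ be the longer of the source and target of $f$; for tokens and crossings the two words coincide. We induct on the number of inversions of $W$, which we call the *weight* of $f$.

If the weight is zero, then $f\in\mathcal N$. Otherwise choose an occurrence of $QP$ in $W$. The letters of $W$ belonging to $g$ form a normal word, so they do not contain this occurrence. There are two cases.

*Case 1: the occurrence lies in $U$ or in $V$.* Apply (3) to it. By the interchange law, $f$ is a signed sum of terms, each consisting of a projection, then an elementary morphism of smaller weight, then an inclusion. So $f$ is good.

*Case 2: the occurrence shares one letter with $g$.* Then $f=U'hV'$, where $h$ is one of the eight morphisms in the following table. In the table, $c\in B$ is homogeneous, and $\doteq$ means equality up to sign.

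$$\begin{array}{c|l|l}
h&\text{summand of full length}&\text{shorter summands}\\ \hline
Qb^+&h\circ t=t\circ b^+Q&h\circ\eta_c\doteq\eta_{cb}\\
b^-P&h\circ t=t\circ Pb^-&h\circ\eta_c=\eta_{bc}\\
Qs^+&h\circ(tP\circ Pt)=(tP\circ Pt)\circ s^+Q&h\circ\eta_cP=tP\circ P\eta_c\\
s^-P&h\circ(Qt\circ tQ)=(Qt\circ tQ)\circ Ps^-&h\circ Q\eta_c=Qt\circ\eta_cQ\\
Q\varepsilon&h\circ tQ=\varepsilon Q\circ Ps^-&h\circ\eta_cQ=c^-\\
\varepsilon P&h\circ Pt=P\varepsilon\circ s^+Q&h\circ P\eta_c=c^+\\
Q\eta'&t'Q\circ h\doteq Ps^-\circ\eta'Q&\varepsilon'_cQ\circ h\doteq c^-\\
\eta'P&Pt'\circ h\doteq s^+Q\circ P\eta'&P\varepsilon'_c\circ h\doteq\psi(c)^+
\end{array}$$

The first identities in rows three and four are the braid relation in (R1), with one and two strands respectively bent by right cups and caps. Every other identity is an isotopy, combined with sliding or multiplying tokens.

Let $Z$ be the longer of the source and target of $h$. The first six rows compute $h\circ i_\alpha$ for all inclusions $i_\alpha$ of $Z$. In rows three and four there are two families of shorter summands, and $h$ interchanges them because $h^2=1$. The last two rows compute $p_\alpha\circ h$ for all projections $p_\alpha$ of $Z$.

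In every row, each entry $h_{\beta\alpha}$ is a linear combination of identities and composites of elementary morphisms between normal words $T$ that occur in the decomposition of $Z$. For such $T$, the word $U'TV'$ has fewer inversions than $W=U'ZV'$. By induction, $U'h_{\beta\alpha}V'$ is good. Hence so is
$$f=\sum U'i_\beta V'\circ U'h_{\beta\alpha}V'\circ U'p_\alpha V'.\qquad∎$$

The left cap is the only generator of negative degree, and it does not appear in the statement of Lemma 3. This is what makes the next step work.

### 3.3. A spanning set

Put $X_{\lambda\mu}=(P^{|\lambda|},e_\lambda)\otimes(Q^{|\mu|},e_\mu)$.

**Proposition 4.** *The classes $[X_{\lambda\mu}]$ span $K_0(\mathcal H_B)$ over $\Bbbk$.*

*Proof.* All factors in Lemma 3 have nonnegative $\mathbb Z$-degree, and each cup has degree $\delta>0$. A composite of degree $d$ therefore contains at most $d/\delta$ cups. The number of caps is determined by the number of cups, the source and the target. Between consecutive cups and caps stand elements of the finite-dimensional algebras $A_n^{\mathrm{op}}\otimes A_m$. This has two consequences.

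- Morphism spaces between normal words are finite-dimensional in each degree. Since every word decomposes into normal words, $\mathcal H_B$ is a Krull–Schmidt category.
- A degree-zero composite from $P^nQ^m$ to itself has no cups, and hence no caps. So (2) is surjective in degree $(0,0)$.

Write the identities of $A_n$ and $A_m$ as sums of orthogonal primitive idempotents. By (F1), $P^nQ^m$ is a direct sum of shifts of objects $X_{\lambda\mu}$. By Krull–Schmidt, every indecomposable object of $\mathcal H_B$ is therefore a shift of a summand of some $X_{\lambda\mu}$.

Let $g$ be a primitive idempotent of $A_n^{\mathrm{op}}\otimes A_m$. The endomorphism ring of $(P^nQ^m,g)$ is a quotient of a local ring, so this object is indecomposable or zero.

By (F2), $X_{\lambda\mu}$ is thus indecomposable or zero unless $e_\lambda$ and $e_\mu$ both have type Q. In that case $X_{\lambda\mu}\cong Y\oplus\Pi Y$ with $Y$ indecomposable or zero, and $[Y]=(1+\pi)^{-1}[X_{\lambda\mu}]$ by Lemma 2. ∎

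## 4. The action on modules

Embed $A_k\otimes A_m$ in $A_{k+m}$ in the usual way. For a projective $A_m$-module $M$ and an $A_{k+m}$-module $V$, define the $A_k$-module
$$R_M(V)=\operatorname{HOM}_{A_m}(M,V).$$
Set $R_M=0$ on $A_n$-modules with $n<m$.

**Proposition 5.** *The category $\mathcal H_B$ acts on $\bigoplus_kA_k\text{-mod}$ by additive functors, compatibly with shifts. The object $(P^n,e)$ acts by $V\mapsto V\star A_ne$, and $(Q^m,f)$ acts by $R_{A_mf}$.*

*Proof.* Send $P$ to the $(A_{k+1},A_k)$-bimodules $A_{k+1}$, and $Q$ to the $(A_k,A_{k+1})$-bimodules $A_{k+1}$. Thus $P$ is induction and $Q$ is restriction, with $Q$ acting as zero on $A_0$-modules. A bimodule map $\varphi$ satisfies $\varphi(ava')=(-1)^{\bar\varphi\bar a}a\varphi(v)a'$. Write $b_i$ for $b$ in the $i$th tensor position, and $s_i=(i,i+1)$.

*The generators.* Let $b^+$ act on $A_{k+1}$ by $a\mapsto(-1)^{\bar a\bar b}ab_{k+1}$. Let $s^+$ act on $A_{k+2}$ by $a\mapsto as_{k+1}$. Let $\eta$ be the inclusion $A_k\to A_{k+1}$, and let $\varepsilon$ be multiplication.

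We have the bimodule decomposition
$$A_{k+1}=(1^{\otimes k}\otimes B)A_k\ \oplus\ A_ks_kA_k,\tag{4}$$
where the second summand is absent if $k=0$. Let $\varepsilon'$ be the bimodule map $\tau\colon A_{k+1}\to A_k$ that kills the second summand and satisfies $\tau(b_{k+1}a)=\operatorname{tr}(b)a$ for $a\in A_k$.

To define $\eta'$, put
$$x_r=b_{k+1}\cdot(i,k+1),\qquad y_r=(i,k+1)\cdot(b^\vee)_{k+1}$$
for $r=(b,i)\in\mathcal B\times\{1,\dots,k+1\}$, where $(k+1,k+1)=1$. These are bases of $A_{k+1}$ as a left and as a right $A_k$-module respectively, and $\tau(x_ry_{r'})=\delta_{r,r'}$. Set
$$\kappa=\sum_r(-1)^{\sigma\bar y_r}y_r\otimes x_r\in A_{k+1}\otimes_{A_k}A_{k+1}.$$
For $z$ in this tensor product, let $\Theta_z$ be the map $a\mapsto(P\varepsilon')(z\otimes a)$ on $A_{k+1}$. Explicitly,
$$\Theta_{y\otimes x}(a)=(-1)^{\sigma\bar y}y\,\tau(xa).$$
A homogeneous $z=\sum z_r\otimes x_r$ satisfies $\Theta_z(y_r)=\pm z_r$, so $\Theta$ is injective. Also $\Theta_\kappa$ is the identity, since it is right $A_k$-linear and fixes each $y_r$.

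For $c\in A_{k+1}$, the map $\Theta$ therefore sends both $\kappa c$ and $(-1)^{\sigma\bar c}c\kappa$ to left multiplication by $c$. These two elements are equal, so $\eta'(c)=\kappa c$ defines a bimodule map of degree $(\delta,\sigma)$.

*Relations (R1) and (R2).* Relation (R1) and the first two relations of (R2) are immediate. The third says that $\Theta_\kappa$ is the identity. The fourth can be checked on $1$, where it reads
$$\sum_r(-1)^{\sigma\bar y_r}\tau(y_r)x_r=(-1)^\sigma\sum_{b\in\mathcal B}\operatorname{tr}(b^\vee)b_{k+1}=(-1)^\sigma.\tag{5}$$

*Relation (R3).* Unwinding the definitions, $b^-$ and $s^-$ are left multiplication by $b_{k+1}$ and $s_{k+1}$. So (R3) says
$$\tau(b_{k+1}a)=(-1)^{\bar a\bar b}\tau(a\,\psi(b)_{k+1}),\qquad \tau\tau(s_{k+1}a')=(-1)^\sigma\tau\tau(a's_{k+1})$$
for $a\in A_{k+1}$ and $a'\in A_{k+2}$. The first identity follows from (4) and the definition of $\psi$.

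In the second, both sides are right $A_k$-linear, and both vanish on $B^{\otimes(k+2)}w$ for permutations $w\notin s_{k+1}S_k$. So we may take $a'=s_{k+1}b_{k+1}c_{k+2}$. The two sides become $(-1)^{\bar b\bar c}\operatorname{tr}(b)\operatorname{tr}(c)$ and $(-1)^\sigma\operatorname{tr}(b)\operatorname{tr}(c)$. These agree, since both vanish unless $\bar b=\bar c=\sigma$.

*Relation (R4).* For $k\ge1$, the maps $t$ and $t'$ between $A_k\otimes_{A_{k-1}}A_k$ and $A_{k+1}$ are
$$t(a\otimes a')=as_ka',\qquad t'(a)=(-1)^{\sigma+\sigma\bar a}\sum_r(-1)^{\sigma\bar y_r}\tau(ay_rs_k)\otimes x_r,$$
where $x_r,y_r$ now refer to $A_{k-1}\subset A_k$. For $k=0$ both maps are zero, and the formulas involving $s_k$ below are omitted.

We have $\tau(c_{k+1}y_rs_k)=0$ and $\tau(s_ky_rs_k)=\tau(y_r)$. Together with (5) and the definitions, this gives
$$\begin{aligned}
t(1\otimes1)&=s_k,&\qquad t'(s_k)&=1\otimes1,&\qquad t'(c_{k+1})&=0,\\
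\eta_c(1)&=c_{k+1},&\varepsilon'_b(s_k)&=0,&\varepsilon'_b(c_{k+1})&=\operatorname{tr}(bc).
\end{aligned}$$
Since $\sum_b\operatorname{tr}(bc)b^\vee=c$, the first three relations of (R4) hold on bimodule generators. The last says that $\tau(as_{k+1})=0$ for $a\in A_{k+1}$, which holds by the definition of $\tau$.

The action extends to shifts, sums and summands. Finally, $(P^n,e)$ acts by the bimodule $A_{k+n}(1\otimes e)$, and $(Q^m,f)$ sends $V$ to $(1\otimes f)V$. These are the stated functors. ∎

## 5. Proof of the theorem

Let $G$ be the split Grothendieck group of $\bigoplus_kA_k\text{-mod}$, with coefficients in $\Bbbk$. All finite-dimensional modules are allowed, and the only relations come from direct sums.

The product $\star$ makes $G$ a $\Bbbk$-algebra. It is commutative, because a block permutation conjugates $A_k\otimes A_l$ onto $A_l\otimes A_k$. By Krull–Schmidt, $G$ is a direct sum of cyclic $\Bbbk$-modules, one for each indecomposable module up to shift. The summand generated by $[M_\lambda]$ is free, by (F1) and Lemma 2. Hence $H^+$ is a subalgebra of $G$, and
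$$\text{the classes }[M_\lambda]\text{ are linearly independent in }G.\tag{6}$$

Frobenius reciprocity gives $R_MR_N\cong R_{M\star N}$. So $[M]\cdot[V]=[R_M(V)]$ defines an action of the $\Bbbk$-algebra $H^-$ on $G$. Define
$$\theta\colon\mathfrak h_B\to\operatorname{End}_\Bbbk(G),\qquad\theta(a\#x)(v)=a\,(x\cdot v).$$

**Lemma 6.** *The map $\theta$ is an algebra homomorphism.*

*Proof.* Let $V$ be an $A_k$-module, $W$ an $A_l$-module, and $M$ a projective $A_m$-module.

As a $B^{\otimes(k+l)}$-module, $V\star W$ is a direct sum of translates of $V\boxtimes W$, indexed by the $k$-element subsets of $\{1,\dots,k+l\}$. The orbits of $S_{k+l-m}\times S_m$ on these subsets are distinguished by the number $i$ of elements among the last $m$ positions. Grouping the translates by orbit gives the Mackey formula
$$\operatorname{Res}_{A_{k+l-m}\otimes A_m}(V\star W)\cong\bigoplus_{i+j=m}\operatorname{Ind}_{(A_{k-i}\otimes A_{l-j})\otimes(A_i\otimes A_j)}^{A_{k+l-m}\otimes A_m}(V\boxtimes W).$$
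Here $A_{k-i}\otimes A_i$ acts on $V$ and $A_{l-j}\otimes A_j$ acts on $W$. Terms with a negative index are zero.

Induction from $A_i\otimes A_j=B^{\otimes m}\rtimes(S_i\times S_j)$ to $A_m$ agrees with coinduction, as it does for finite groups. Applying $\operatorname{HOM}_{A_m}(M,-)$ therefore gives
$$R_M(V\star W)\cong\bigoplus_{i+j=m}\operatorname{Ind}_{A_{k-i}\otimes A_{l-j}}^{A_{k+l-m}}\operatorname{HOM}_{A_i\otimes A_j}(\operatorname{Res}M,V\boxtimes W).$$
Each summand is additive in $\operatorname{Res}M$. If $\operatorname{Res}M$ is replaced by $M'\boxtimes M''$, the summand becomes $R_{M'}(V)\star R_{M''}(W)$. Thus
$$x\cdot(vw)=\sum(x_{(1)}\cdot v)(x_{(2)}\cdot w)\qquad(x\in H^-,\ v,w\in G).$$

For $b\in H^+$, the definitions give $x\cdot b=\sum\langle x,b_{(2)}\rangle b_{(1)}$. Consequently
$$\theta(a\#x)\,\theta(b\#y)(v)=a\,\bigl(x\cdot(b\,(y\cdot v))\bigr)=\sum\langle x_{(1)},b_{(2)}\rangle\,ab_{(1)}\,\bigl((x_{(2)}y)\cdot v\bigr),$$
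which agrees with (1). ∎

**Lemma 7.** *The operators $\theta_{\lambda\mu}=\theta([M_\lambda]\#[M_\mu])$ are linearly independent over $\Bbbk$.*

*Proof.* Suppose that $\sum c_{\lambda\mu}\theta_{\lambda\mu}=0$ is a nontrivial relation. Choose $\nu$ with $|\nu|$ minimal such that some $c_{\lambda\nu}\ne0$, and apply the relation to $[L_\nu]$.

If $|\mu|>|\nu|$, then $[M_\mu]\cdot[L_\nu]=0$ by definition. If $|\mu|=|\nu|$, then $[M_\mu]\cdot[L_\nu]=\operatorname{grdim}e_\mu L_\nu$. By (F1), this is zero for $\mu\ne\nu$. For $\mu=\nu$ it is $1$ in type M and $1+\pi$ in type Q, so it is a unit by Lemma 2.

Hence $\sum_\lambda c_{\lambda\nu}[M_\lambda]=0$, which contradicts (6). ∎

*Proof of Theorem 1.* Proposition 5 gives an algebra homomorphism $\rho\colon K_0(\mathcal H_B)\to\operatorname{End}_\Bbbk(G)$ satisfying
$$\rho\bigl([(P^n,e)\otimes(Q^m,f)]\bigr)=\theta\bigl([A_ne]\#[A_mf]\bigr).$$
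The elements $[M_\lambda]\#[M_\mu]$ span $\mathfrak h_B$, and the classes $[X_{\lambda\mu}]$ span $K_0(\mathcal H_B)$ by Proposition 4. The algebra homomorphisms $\theta$ and $\rho$ send these two spanning families to the same family $(\theta_{\lambda\mu})$, which is linearly independent by Lemma 7.

So $\theta$ and $\rho$ are injective and have the same image. The required isomorphism is $\rho^{-1}\circ\theta$. ∎

**Remark 8.** The injectivity argument in [RS, Section 10] uses faithfulness of the action of $\mathfrak h_B$ on $H^+$. This can fail under the hypotheses of the theorem, which is why we use $G$.

For an example, let $C$ be the path algebra of an oriented $2$-cycle modulo paths of length two, placed in degree zero. It is Frobenius, with trace the sum of the coefficients of the two arrows. Take $B=C\otimes\mathbb F[u]/(u^2)$, purely even, with $u$ of degree $1$. The vertex idempotents satisfy $\operatorname{grdim}e_iBe_j=1+q$ for all $i,j$. Hence the nonzero element $[Be_1]-[Be_2]\in H^-$ annihilates $H^+$. It does not annihilate the class in $G$ of either simple $B$-module.

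## References

[Be] G. M. Bergman, *The diamond lemma for ring theory*, Adv. Math. 29 (1978), 178–218.

[BSW1] J. Brundan, A. Savage and B. Webster, *The degenerate Heisenberg category and its Grothendieck ring*, Ann. Sci. Éc. Norm. Supér. 56 (2023). arXiv:1812.03255.

[BSW2] J. Brundan, A. Savage and B. Webster, *Foundations of Frobenius Heisenberg categories*, J. Algebra 578 (2021). arXiv:2007.01642.

[CL] S. Cautis and A. Licata, *Heisenberg categorification and Hilbert schemes*, Duke Math. J. 161 (2012), 2469–2547.

[Kh] M. Khovanov, *Heisenberg algebra and a graphical calculus*, Fund. Math. 225 (2014), 169–210. arXiv:1009.3295.

[Kl] A. Kleshchev, *Linear and Projective Representations of Symmetric Groups*, Cambridge Tracts in Mathematics 163, Cambridge University Press, 2005.

[RS] D. Rosso and A. Savage, *A general approach to Heisenberg categorification via wreath product algebras*, Math. Z. 286 (2017). arXiv:1507.06298.

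[Sa] A. Savage, *Frobenius Heisenberg categorification*, Algebr. Comb. 2 (2019). arXiv:1802.01626.

[SY] A. Savage and O. Yacobi, *Categorification and Heisenberg doubles arising from towers of algebras*, J. Combin. Theory Ser. A 129 (2015), 19–56. arXiv:1309.2513.
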